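# Rank Gaps of 1-Differential Posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the rank gaps $\Delta p_n=p_n-p_{n-1}$ of a 1-differential poset need not be monotone, even eventually. This settles, in the negative, the case $r=1$ of a conjecture of Miller and Reiner, whose cases $r\ge 2$ were recently proved by Nazir and Shah. In our first example the gap decreases at every odd rank from 9 on, which is as often as any example can. We also prove that every finite initial part of a 1-differential poset has an extension in which the gap drops by a fixed proportion infinitely often. On the positive side, $\Delta p_n\ge\Delta p_{n-j}$ always holds for $j=2$ and for $j\ge4$.

*Key words and phrases.* Differential poset, rank function, Young's lattice, reflection extension.

**Contents**

§1. Introduction
§2. Differential posets and their extensions
§3. Tilings and a conserved quantity
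§4. Posets with a spine
§5. Grafting
§6. Gaps at distance two or more
§7. Concluding remarks
Appendix
References

## §1. Introduction

Differential posets were introduced by R. Stanley [St], and independently by S. Fomin (see [F]), as a common setting for the enumerative properties of Young's lattice $\mathbb Y$ and the Young–Fibonacci lattice. Both lattices are 1-differential. Stanley proved that the rank sizes $p_n$ of an $r$-differential poset increase weakly. A. Miller [M] showed that the increase is strict from rank 1 on, and C. Gaetz and P. Venkataramana [GV] gave larger lower bounds for the gaps $\Delta p_n=p_n-p_{n-1}$.

This paper is concerned with the monotonicity of the gaps themselves:
$$\Delta p_n\ge\Delta p_{n-1},\qquad n\ge 2. \tag{1.1}$$
S. Nazir and S. W. A. Shah [NS] recently proved that $\Delta^kp_n>0$ for $n\ge2$ and $0\le k\le r$. For $r\ge 2$ this gives (1.1), and with it a conjecture of A. Miller and V. Reiner [MR, Conjecture 2.3]. We take that conjecture in the form (1.1). The case $r=1$ was left open.

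We show that (1.1) is false for $r=1$, and that it stays false if one discards finitely many ranks or allows a small relative error.

R. Stanley and F. Zanello [SZ, Question 15(ii)] asked whether, for each fixed $t$, the difference $\Delta^tp_n$ of a differential poset is positive for all large $n$. The answer is yes for $t=1$, by Miller's theorem. Our examples show that it is already no for $t=2$.

Section 2 contains the definitions, and ends with the statement of the results. The main tool is a modification of Wagner's reflection which adds two ranks at a time and conserves a certain integer (Section 3). When it is started from the first seven ranks of $\mathbb Y$, this integer is $-1$, and it reappears as the second difference at every later odd rank.

In Sections 4 and 5 we glue differential posets together so that their second differences add up. The positive results are proved in Section 6. They rest on a factorization of the rank generating function found in [NS], whose proof is recalled in the Appendix.

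Changing the top rank of a poset while keeping all point and pair incidences is a known device. It is used in [SZ], and by X. Dai et al. [D] in their counterexample to Stanley's lower bound for $r\ge3$. See also the thesis of J. Lewis [L] for modifications of the reflection. The new points here are a replacement that can be iterated, its conserved quantity, and the two gluing constructions.

One comparison between gaps remains undecided for $r=1$: we do not know whether $\Delta p_n\ge\Delta p_{n-3}$ always holds.

## §2. Differential posets and their extensions

In this section we recall how a differential poset is built one rank at a time, and we state the main results.

### Basic definitions

Let $P=\bigsqcup_{n\ge0}P_n$ be a graded poset with finite ranks and a least element $\varnothing$. We write $x\nearrow y$ if $y$ covers $x$. We put
$$p_n=|P_n|,\qquad F_P(z)=\sum_n p_nz^n,$$
with $p_n=0$ for $n<0$. Thus $\Delta^kp_n$ is the coefficient of $z^n$ in $(1-z)^kF_P(z)$.

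**Definition.** The poset $P$ is *$r$-differential* if the following conditions hold.

(D1) Two distinct elements of the same rank have as many common upper covers as common lower covers.

(D2) An element with $d$ lower covers has $d+r$ upper covers.

From now on $r=1$, and "differential" means "1-differential". A *truncated differential poset of height $h$* is a graded poset $P_0\sqcup\dots\sqcup P_h$ with a least element, which satisfies (D1) and (D2) in the ranks below $h$.

We shall define posets by their Hasse diagrams. In each diagram every vertex of positive rank has a lower cover, so that $\varnothing$ is the least element.

### Blocks and reflection

The set of lower covers of an element will be called its *block*. To extend a truncated differential poset from height $h$ to height $h+1$ is to give a family of nonempty blocks in $P_h$, repetitions allowed, such that:

(E1) the number of blocks containing two distinct elements is the number of their common lower covers;

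(E2) an element with $d$ lower covers lies in $d+1$ blocks.

In particular, we may replace some of the blocks by others, provided that every element and every pair of elements lies in as many blocks as before.

For $h\ge1$ there is always a solution, D. Wagner's *reflection* [St, Proposition 6.1]. For each $x\in P_{h-1}$ add an element $x^*$ whose block is the set of upper covers of $x$. For each $y\in P_h$ add an element $y^+$ with block $\{y\}$. Then
$$p_{h+1}=p_h+p_{h-1}. \tag{2.1}$$
Hence every truncated differential poset extends to a differential poset, and its rank sizes increase weakly by [St, Corollary 4.3].

### The main results

**Theorem 2.1.**

(i) *There is a differential poset which coincides with $\mathbb Y$ up to rank 7 and satisfies*
$$\Delta p_n=\Delta p_{n-1}-1\qquad\text{for all odd } n\ge9 .$$

(ii) *There is a differential poset for which $\Delta^2p_n\to-\infty$ as $n\to\infty$ through even values.*

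(iii) *Every truncated differential poset of height $a\ge1$ extends to a differential poset such that*
$$0<\Delta p_n<0.999\,\Delta p_{n-1}\qquad\text{for all } n=a+18m,\ m\ge1 .$$

The rank sizes in (i) begin
$$1,\ 1,\ 2,\ 3,\ 5,\ 7,\ 11,\ 15,\ 26,\ 36,\ 62,\ 87,\ 149,\ 210,\ \dots$$
The gaps at ranks 8 to 13 are therefore $11,10,26,25,62,61$.

**Theorem 2.2.** *In every differential poset, and for every $n$,*
$$\Delta p_n\ge\Delta p_{n-j}\quad\text{for } j=2 \text{ and all } j\ge4,\qquad\text{and}\qquad \Delta p_n\ge\tfrac23\,\Delta p_{n-3}.$$

By the case $j=2$, the inequality (1.1) cannot fail at two consecutive ranks. The frequency of the failures in Theorem 2.1(i) is thus the largest possible.

## §3. Tilings and a conserved quantity

In this section we describe the two-step extension and prove Theorem 2.1(i).

### Tilings

Let $P$ be a truncated differential poset of height $h\ge1$.

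**Definition.** A *tiling* of $P$ is a partition of $P_{h-1}$ into *tiles* of size 1, 2 or 3, together with the following choices:

- for each tile $\{x\}$, an element of $P_h$ with block $\{x\}$, called its *cap*;
- for each pair $\{x,x'\}$ of distinct elements lying in one tile, an element of $P_h$ with block $\{x,x'\}$, called a *link* of that tile.

The caps and links are all distinct, because their blocks are. The *weight* $\nu$ and the *defect* $\kappa$ of the tiling are
$$\nu=\sum_{\text{tiles }S}(|S|-1),\qquad \kappa=p_h-p_{h-1}-\nu. \tag{3.1}$$

**Example 3.1.** The two-element chain has height 1 and a single tile $\{\varnothing\}$. Its defect is $0$.

**Example 3.2.** Take $\mathbb Y$ up to rank 7. The eleven partitions of 6 can be tiled as follows.

| tile | cap or link |
|---|---|
| $(6)$ | $(7)$ |
| $(5,1),\ (4,2)$ | $(5,2)$ |
| $(3,3),\ (3,2,1)$ | $(3,3,1)$ |
| $(4,1,1),\ (3,1^3)$ | $(4,1^3)$ |
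| $(2,2,2),\ (2,2,1,1)$ | $(2,2,2,1)$ |
| $(2,1^4),\ (1^6)$ | $(2,1^5)$ |

In each row, the tile is exactly the set of diagrams obtained by removing one box from the diagram on the right. The weight is $5$, so the defect is $15-11-5=-1$.

### The two-step extension

**Proposition 3.3.** *Let $P$ be a truncated differential poset of height $h$, with a tiling of defect $\kappa$. Then $P$ has an extension of height $h+2$ with the following properties:*

(a) *rank $h+1$ is obtained by reflection;*

(b) $\Delta^2p_{h+2}=\kappa$;

(c) *the extension has a tiling of the same defect $\kappa$.*

*Proof.* Reflect twice. Rank $h+1$ consists of the elements $x^*$ for $x\in P_{h-1}$ and $y^+$ for $y\in P_h$. The blocks of rank $h+2$ are the sets
$$B_y=\{y^+\}\cup\{x^*:x\nearrow y\},\qquad y\in P_h,$$
together with all one-element subsets of $P_{h+1}$.

Let $S$ be a tile of size $s\ge2$, and let $L$ be the set of its $\binom s2$ links. Remove the blocks
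$$B_y\ \ (y\in L),\qquad \{y^+\}\ \ (y\in L),\qquad \{x^*\}\ \ (x\in S),$$
and insert the blocks
$$\{x^*:x\in S\},\qquad \{x^*,y^+\}\ \ (y\in L,\ x\nearrow y).$$

In both lists, each $y^+$ with $y\in L$ occurs twice, and each $x^*$ with $x\in S$ occurs $s$ times. Both lists cover each of the following pairs exactly once, and no other pair:

- $\{x^*,x'^*\}$ for distinct $x,x'\in S$;
- $\{x^*,y^+\}$ for $y\in L$ and $x\nearrow y$.

So (E1) and (E2) are preserved. Different tiles involve disjoint subsets of $P_{h+1}$, and we make the replacement for all tiles of size at least 2 at once.

For one tile, $2\binom s2+s$ blocks are removed and $2\binom s2+1$ are inserted. Together with (2.1) this gives
$$\Delta p_{h+1}=p_{h-1},\qquad \Delta p_{h+2}=p_h-\nu. \tag{3.2}$$
Subtracting the first equality from the second, we obtain (b).

It remains to tile $P_{h+1}$. Each old tile produces new tiles as follows.

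1. A tile $\{x\}$ with cap $y$ gives the tile $\{x^*,y^+\}$. Its link has the block $B_y$, which was not removed.
2. A tile $\{x,x'\}$ with link $y$ gives the tile $\{x^*,x'^*,y^+\}$. Its three links have the three inserted blocks.
3. A tile $\{x_1,x_2,x_3\}$ with links $y_{12},y_{23},y_{31}$ gives the three tiles $\{x_1^*,y_{12}^+\}$, $\{x_2^*,y_{23}^+\}$ and $\{x_3^*,y_{31}^+\}$. Each of them is an inserted block, and so has a link.

The elements not yet used are the $y^+$ for which $y$ is neither a cap nor a link. For these the block $\{y^+\}$ was not removed, and we take $\{y^+\}$ as a tile.

Every new tile contains exactly one element of the form $y^+$. The new weight is therefore the number $p_{h-1}$ of elements $x^*$. By (3.2), the new defect is
$$\Delta p_{h+2}-p_{h-1}=p_h-\nu-p_{h-1}=\kappa. \qquad\square$$

### The posets $T$ and $V$

Apply Proposition 3.3 infinitely many times. Starting from Example 3.1 we obtain a differential poset $T$, with rank sizes $t_n$. Starting from Example 3.2 we obtain a differential poset $V$, with rank sizes $v_n$.

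All positive even ranks of $T$, and all even ranks of $V$ from 8 on, are obtained by reflection. At odd ranks we have
$$\Delta^2t_n=\begin{cases}-1,&n=1,\\ 0,&n=3,5,7,\dots,\end{cases}\qquad
\Delta^2v_n=\begin{cases}-1,&n=1,\\ 0,&n=3,5,7,\\ -1,&n=9,11,13,\dots\end{cases} \tag{3.3}$$
The values of $\Delta^2v_n$ for $n\le7$ are read off from the partition numbers, and the others come from Proposition 3.3. The poset $V$ proves Theorem 2.1(i).

We record the first rank sizes for later use. They follow from (2.1) and (3.3).

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| $t_n$ | 1 | 1 | 2 | 3 | 5 | 7 | 12 | 17 | 29 |
| $v_n$ | 1 | 1 | 2 | 3 | 5 | 7 | 11 | 15 | 26 |

| $n$ | 9 | 10 | 11 | 12 | 13 | 14 | 15 | 16 | 17 |
|---|---|---|---|---|---|---|---|---|---|
| $t_n$ | 41 | 70 | 99 | 169 | 239 | 408 | 577 | 985 | 1393 |
| $v_n$ | 36 | 62 | 87 | 149 | 210 | 359 | 507 | 866 | 1224 |

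## §4. Posets with a spine

In this section we place infinitely many copies of $V$ inside one differential poset, and prove Theorem 2.1(ii).

### Reflection families

**Definition.** A *reflection family* in a differential poset $A$ is a sequence of subsets $X_k\subseteq A_{2k}$, $k\ge0$, with $X_0=\{\varnothing\}$ and the following property. Every element of rank $2k+1$ has as many lower covers in $X_k$ as it has upper covers in $X_{k+1}$. We put $X_k=\emptyset$ for $k<0$.

A *spine* is a reflection family of one-element sets $\{c_k\}$. In other words, the block of $c_{k+1}$ is the set of upper covers of $c_k$.

If rank $2k+2$ is obtained by reflection, then $X_{k+1}=\{x^*:x\in X_k\}$ satisfies the condition at rank $2k+1$. In particular, $T$ has the spine $\varnothing,\varnothing^*,\varnothing^{**},\dots$

**Lemma 4.1.** *The poset $V$ has a reflection family with sizes $1,1,2,3,3,3,\dots$*

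*Proof.* Up to rank 6 we take the diagrams all of whose columns have even length:
$$X_1=\{(1^2)\},\qquad X_2=\{(2,2),(1^4)\},\qquad X_3=\{(3,3),(2,2,1,1),(1^6)\}.$$
For $k=0,1,2$, the upper covers of the elements of $X_k$ and the lower covers of the elements of $X_{k+1}$ form the same list, without repetitions. The three lists are
$$(1);\qquad (2,1),\ (1^3);\qquad (3,2),\ (2,2,1),\ (2,1^3),\ (1^5).$$
For $k\ge3$, put $X_{k+1}=\{x^*:x\in X_k\}$. $\square$

### Attaching posets to a spine

**Proposition 4.2.** *Let $A^1,A^2,\dots$ be differential posets with reflection families $(X^i_k)$. Let $j_1,j_2,\dots$ be nonnegative integers such that*
$$\sum_i|X^i_{k-j_i}|=k+1\qquad\text{for all } k\ge0. \tag{4.1}$$
*Then there is a differential poset $W$ with a spine such that*
$$F_W(z)=\frac1{1-z^2}+\sum_i z^{2j_i+1}F_{A^i}(z). \tag{4.2}$$

*Proof.* Take the disjoint union of the Hasse diagrams of the $A^i$, with the ranks of $A^i$ raised by $2j_i+1$. The set
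$$Z_k=\bigsqcup_iX^i_{k-j_i}$$
then lies in rank $2k+1$, and has $k+1$ elements. For each $k\ge0$, add a vertex $c_k$ of rank $2k$ and the covers
$$c_k\nearrow y\nearrow c_{k+1},\qquad y\in Z_k.$$
By (4.1), each value $j_i$ occurs only finitely often, so the ranks are finite. The least element of $A^i$ covers $c_{j_i}$, so $c_0$ is the least element of $W$. Formula (4.2) is clear.

The vertex $c_k$ has $k$ lower covers and $k+1$ upper covers. A vertex of $Z_k$ has gained one cover of each kind, and the other vertices have gained none. This proves (D2).

For (D1), first take two vertices of the same rank, neither of them on the spine. They gain a common lower cover if and only if both lie in the same set $Z_k$. This is also the condition for them to gain a common upper cover.

Now take $c_k$ and a vertex $v\in A^i$ of rank $2k$. Their common lower covers are the lower covers of $v$ in $X^i_{k-j_i-1}$. Their common upper covers are the upper covers of $v$ in $X^i_{k-j_i}$. The two numbers are equal by the definition of a reflection family.

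Finally, $(c_k)$ is a spine by construction. $\square$

### The poset $W$

Use one copy of $V$ for each $j=0,4,8,\dots$ and one copy of $T$ for each $j=1,5,9,\dots$. The sizes of their families have the generating functions $(1+q^2+q^3)/(1-q)$ and $1/(1-q)$, respectively. Condition (4.1) is then the identity
$$\frac1{1-q^4}\left(\frac{1+q^2+q^3}{1-q}+\frac q{1-q}\right)=\frac1{(1-q)^2}.$$
We obtain a differential poset $W$ with a spine, whose rank sizes are
$$w_n=[n\text{ even}]+\sum_{i\ge0}\bigl(v_{n-1-8i}+t_{n-3-8i}\bigr),\qquad n\ge0. \tag{4.3}$$
Here a bracket equals 1 if the condition inside it holds, and 0 otherwise.

**Corollary 4.3.** *For even $n\ge2$,*
$$\Delta^2w_n=2-[\,n\equiv2\text{ or }4\ (\mathrm{mod}\ 8)\,]-\left\lfloor\frac{n-2}8\right\rfloor .$$

*Proof.* The first term of (4.3) contributes $2$. All the indices in the sum are odd, so (3.3) applies. An index equal to 1 contributes $-1$, and such an index occurs exactly when $n\equiv2$ or $4$ modulo 8. A further $-1$ is contributed by each $i\ge0$ with $n-1-8i\ge9$, and there are $\lfloor(n-2)/8\rfloor$ of these. $\square$

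This proves Theorem 2.1(ii). The first negative value in the corollary occurs at $n=18$. From (4.3) and the tables of Section 3,
$$\begin{aligned}
w_{16}&=1+507+15+239+7=769,\\
w_{17}&=866+26+1+408+12=1313,\\
w_{18}&=1+1224+36+1+577+17=1856.
\end{aligned}$$
Consequently,
$$\Delta w_{17}=544,\qquad\Delta w_{18}=543,\qquad \Delta t_{16}=\Delta t_{17}=408. \tag{4.4}$$

## §5. Grafting

We next show that posets with a spine can be attached to the top of an arbitrary truncated differential poset, one copy for each vertex in its last two ranks. This turns the drop by one in (4.4) into a drop by a fixed proportion.

**Proposition 5.1.** *Let $P$ be a truncated differential poset of height $a\ge1$. Let $A$ and $B$ be differential posets with spines. Then $P$ extends to a differential poset with rank sizes*
$$p_{a+j}=p_a\,|A_j|+p_{a-1}\,|B_{j-1}|,\qquad j\ge0, \tag{5.1}$$
*where $B_{-1}=\emptyset$.*

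*Proof.* For $x\in P_{a-1}\cup P_a$, let $N(x)$ be the set of neighbours of $x$ in the Hasse diagram of $P_{a-1}\cup P_a$. We attach a poset $C^x$ to each such $x$.

- If $x\in P_a$, then $C^x$ is a copy of $A$ with its ranks raised by $a$. Its least element is identified with $x$.
- If $x\in P_{a-1}$, then $C^x$ is a copy of $B$ with its ranks raised by $a+1$.

Denote by $(x,n)$ the spine vertex of $C^x$ of rank $n$. It exists when $n\ge a$ and $n$ has the parity of the rank of $x$. For $x\in P_{a-1}$ we also write $(x,a-1)$ for $x$ itself. Add the covers
$$(x,n)\nearrow(x',n+1),\qquad x'\in N(x),\ n\ge a.$$

For $n\ge a$, the covers of $(x,n)$ that lie outside $C^x$ are then
$$(x',n-1)\ \text{ below}\qquad\text{and}\qquad(x',n+1)\ \text{ above},\qquad x'\in N(x). \tag{5.2}$$
For $n=a$, the lower ones are the covers already present in $P$. A vertex of $C^x$ off the spine has all its covers in $C^x$.

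Every set $N(x)$ is nonempty, so $\varnothing$ is still the least element. Formula (5.1) is clear, and the axioms below rank $a$ are not affected. In the ranks $n\ge a$, axiom (D2) follows from (5.2) and from (D2) in the posets $C^x$.

To check (D1), consider two distinct vertices of rank $n\ge a$. There are four cases.

1. Both lie in the same $C^x$. At least one of them is off the spine, so all their common covers lie in $C^x$, where (D1) holds.
2. They lie in different copies, and both are off the spine. Then they have no common covers.
3. They are spine vertices $(x,n)$ and $(x',n)$ with $x\ne x'$. By (5.2), their common lower covers and their common upper covers are both indexed by $N(x)\cap N(x')$.
4. One of them is $(x,n)$, and the other is a vertex $v\in C^{x'}$ off the spine, with $x'\ne x$. If $x'\notin N(x)$, they have no common covers. If $x'\in N(x)$, the only possible common lower cover is $(x',n-1)$, and the only possible common upper cover is $(x',n+1)$. These are consecutive vertices of the spine of $C^{x'}$. So $v$ covers the first if and only if it is covered by the second. $\square$

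*Proof of Theorem 2.1(iii).* Apply Proposition 5.1 with $A=W$ and $B=T$. By (5.1) and (4.4),
$$\Delta p_{a+17}=544\,p_a+408\,p_{a-1},\qquad \Delta p_{a+18}=543\,p_a+408\,p_{a-1}.$$
Since $p_{a-1}\le p_a$, we obtain
$$0<\frac{\Delta p_{a+18}}{\Delta p_{a+17}}=1-\frac{p_a}{544\,p_a+408\,p_{a-1}}\le\frac{951}{952}<0.999 .$$
Now discard the ranks above $a+18$, and repeat the construction with $a+18$ in place of $a$. The union of the resulting truncated posets is the required differential poset. $\square$

## §6. Gaps at distance two or more

In this section we prove Theorem 2.2. We use the case $r=1$ of the following factorization.

**Theorem** (Nazir–Shah [NS, Theorem 2.12]). *For every $r$-differential poset $P$ there is a power series $G(z)$ with nonnegative coefficients such that*
$$F_P(z)=\frac{e^{rz/(1-z)}}{\sqrt{1-z^2}}\;G(z). \tag{6.1}$$

For $r=1$ it follows that $\sum_n\Delta p_nz^n=E(z)G(z)$, where
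$$E(z)=\sum_{n\ge0}e_nz^n=\frac{(1-z)\,e^{z/(1-z)}}{\sqrt{1-z^2}} .$$
Logarithmic differentiation gives $zE'(z)/E(z)=\sum_m b_mz^m$, with $b_m=2\lfloor m/2\rfloor$. Hence
$$e_0=1,\qquad ne_n=\sum_{i=0}^{n}b_{n-i}\,e_i. \tag{6.2}$$
Since $b_0=0$, this recursion shows that all the $e_n$ are nonnegative. The first values are
$$e_0=1,\qquad e_1=0,\qquad e_2=1,\qquad e_3=\tfrac23 .$$

**Lemma 6.1.** *If $n\ge1$ and $j\ge2$, then $e_{n+j}\ge e_n$.*

*Proof.* Put $\sigma=e_0+\dots+e_{n-1}$. As $b_0=0$ and $b_m\le m$, formula (6.2) gives $e_n\le\sigma$.

We also have $b_{m+j}\ge b_m+j-1$ for all $m\ge0$. Keep only the terms with $i\le n$ in the recursion for $e_{n+j}$. This yields
$$(n+j)\,e_{n+j}\ \ge\ ne_n+(j-1)(\sigma+e_n)\ \ge\ ne_n+e_n+(j-1)e_n=(n+j)\,e_n. \qquad\square$$

*Proof of Theorem 2.2.* We have $e_2=e_0$, and Lemma 6.1 gives $e_j\ge e_2=e_0$ for $j\ge4$. Together with the lemma, this shows that $(1-z^j)E(z)$ has nonnegative coefficients for $j=2$ and for $j\ge4$.

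Since $e_3=\frac23e_0$, the series $(1-\frac23z^3)E(z)$ has nonnegative coefficients too. Multiplying these series by $G(z)$, we obtain the stated inequalities. $\square$

## §7. Concluding remarks

The factorization (6.1) shows why $r=1$ is exceptional. The series that produces the second differences is
$$\frac{(1-z)^2e^{rz/(1-z)}}{\sqrt{1-z^2}}=1+(r-2)z+\cdots .$$
For $r\ge2$ its coefficients are nonnegative [NS]. For $r=1$ the linear coefficient is $-1$. Theorem 2.1 shows that the loss permitted by this sign occurs in actual posets, and does so infinitely often.

Theorems 2.1 and 2.2 decide, for every $j\ge1$ except $j=3$, whether $\Delta p_n\ge\Delta p_{n-j}$ holds in all 1-differential posets for all $n\ge2$. For $j=3$ the factorization does not suffice, because $e_3<e_0$. Our examples grow too quickly to violate the inequality.

The constant $0.999$ has not been optimized. We do not know whether $\Delta p_n/\Delta p_{n-1}$, for $n\ge3$, is bounded below by a positive absolute constant.

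We make no claim about the Smith normal form conjecture of [MR]. Nor do our results bear on Stanley's conjecture that $p_n$ is at least the number of partitions of $n$, which remains open.

## Appendix

For the convenience of the reader, we reproduce the argument of [NS] for (6.1) in the case $r=1$.

### A.1. The operators $U$ and $D$

Give $\mathbb RP$ the inner product in which the elements of $P$ are orthonormal. The operators
$$Ux=\sum_{x\nearrow y}y,\qquad Dy=\sum_{x\nearrow y}x$$
are adjoint, and the axioms say that $DU-UD=I$. Hence $Df(U)=f(U)D+f'(U)$ for every polynomial $f$. In particular, if $Dg=Dg'=0$, then
$$\langle U^ig,U^jg'\rangle=\delta_{ij}\,j!\,\langle g,g'\rangle. \tag{A.1}$$

### A.2. The factorization

Let $m_n$ be the sum of the elements of $P_n$, and put $m(z)=\sum_n m_nz^n$. By (D2) we have $Dm_{n+1}=Um_{n-1}+m_n$, that is,
$$Dm(z)=(z+z^2U)\,m(z).$$
Define vectors $g_n\in\mathbb RP_n$ by
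$$\sum_ng_nz^n=\exp(-zU-z^2U^2/2)\,m(z).$$
The commutation rule gives $Dg_n=0$ for all $n$.

Write $\exp(x+x^2/2)=\sum_j\alpha_jx^j$. Then $m_n=\sum_j\alpha_jU^jg_{n-j}$. Since $p_n=\|m_n\|^2$, formula (A.1) yields
$$F_P(z)=\Bigl(\sum_jj!\,\alpha_j^2z^j\Bigr)\Bigl(\sum_n\|g_n\|^2z^n\Bigr).$$
We take the second factor for $G(z)$.

To evaluate the first factor, let $\xi$ and $\xi'$ be independent standard Gaussian variables. Then $j!\,\alpha_j=\mathbb E(1+\xi)^j$. For small $z$ the first factor is therefore
$$\mathbb E\,e^{z(1+\xi)(1+\xi')}=\mathbb E\,e^{z(1+\xi)+z^2(1+\xi)^2/2}=\frac{e^{z/(1-z)}}{\sqrt{1-z^2}} .$$
This proves (6.1) for $r=1$.
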